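# Buffered search: Change point estimation for arbitrary losses via logarithmically many fits

Claude

*Autonomous unpublished manuscript*

## Abstract

Locating a change among $n$ observations by full grid search takes of order $n$ model fits. Optimistic search reduces this to $O(\log n)$, but its guarantees are tied to particular models. We show that a logarithmic search exists for every loss function.

Let $M$ bound the gains that arise from splitting homogeneous data. For any superadditive cost and any two independent stationary segments, our *buffered search* finds, with probability $1-\eta$, a split whose gain is within $8M$ of the maximum. It uses $O(\eta^{-1}\log(2+\eta n))$ fits, and this order is optimal. No moment, mixing, smoothness, dimension or signal strength condition is imposed. For independent observations, polylogarithmically many fits reach the gain of the true change point up to $\varepsilon M$, for any fixed $\varepsilon>0$. In contrast, every method that only evaluates the gain function, including optimistic search, needs order $n$ evaluations in this generality.

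For $K$ change points, we obtain at most $K$ estimates whose cost is within $19KM$ of the best segmentation with $K$ change points. The number of fits is optimal up to logarithmic factors. We also derive localization bounds for general likelihood models and for the graphical lasso.

## 1 Introduction

Many offline change point methods fit a model to candidate segments and compare the resulting losses. The best single split is found from about $2n$ fits, and the best partition from about $n^2/2$ fits by dynamic programming [6]. For a mean, these fits are almost free. For a graphical model, a penalized regression or a nonparametric density, each one is a substantial optimization problem, and their number determines the run time.

Kovács, Li, Haubner, Munk and Bühlmann [9] introduced optimistic search, which probes the gain function at $O(\log n)$ adaptively chosen points. For Gaussian means, they proved that it retains minimax detection rates. For the expensive models that motivate the method, their evidence consists of simulations and the piecewise convexity of a population gain. This leaves the main question open: can the full grid search be replaced by a logarithmic one, whatever the model?

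### 1.1 Contribution and related work

We answer this question affirmatively and determine how many fits are needed. The guarantees compare the search with the full grid search on the same data, so they do not depend on a statistical analysis of the model.

Earlier statistical guarantees for fast searches are proved model by model. Cho and Li [3] analyze optimistic search for covariance scanning in linear regression, and Kaul et al. [7] give a two-step regression estimator. Li, Wang and Rinaldo [10] run a dynamic program on a grid of order $(n/\Delta)\log^2 n$ points, where $\Delta$ is the minimal spacing, and then refine. They treat means, regressions and precision matrices, with boundedly many changes. Reliever [12] reuses $O(n)$ proxy fits, or fewer under a minimal segment length, and has rate guarantees in high-dimensional regression.

General nonnegative monotone costs are covered by the approximation schemes of Guha, Koudas and Shim [5] and Tatti [15]. These approximate the *total* cost within a factor $1+\varepsilon$, with a bound on the number of evaluations that grows like $\varepsilon^{-2}$. The total cost is typically of order $n$, so an error at the noise level $M$ would require $\varepsilon\approx M/n$. To our knowledge, no earlier search reaches the noise level with polylogarithmically many fits for arbitrary losses.

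### 1.2 A motivating example

Suppose the observations are red up to time $\tau$ and blue afterwards, where $m\le\tau\le n-m$. Give a set $S$ of observations the cost $-\min\{|S|,m\}$ if it has one colour, and $0$ otherwise. This is a minimized empirical loss (Appendix B). The gain from splitting at $t$ is

$$G(t)=\min\{t,n-t,m\}\quad (t\ne\tau),\qquad G(\tau)=2m. \tag{1}$$

The full grid search finds $\tau$ exactly, but no other value of $G$ carries any information about it.

Now split the data into three parts, so that a middle cell of length $h$ has its own model. If the cell contains $\tau$, the total cost is at most $-2m+h$. If it lies strictly to one side, the cost is at least $-m-h$. The spike has become visible on a coarse grid. We call the middle cell a *buffer*, and we show that this device works for every loss.

### 1.3 Outline and summary of results

Section 2 introduces the model. Section 3 treats one change point. It contains the logarithmic search (Theorem 3.2), exact maximization (Corollary 3.3), a refinement with arbitrarily small loss (Theorem 3.4) and lower bounds (Theorem 3.5). Section 4 gives upper and lower bounds for multiple change points. Section 5 derives localization rates, and Section 6 discusses limitations. All proofs are in the Appendix.

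**Notation.** We write $(l,r]=\{l+1,\dots,r\}$, and call $t$ *interior* to this interval if $l<t<r$. The iterated logarithm $\log^*$ is taken to be at least one. Constants in $O(\cdot)$ are absolute unless stated otherwise.

## 2 Stationary segments with superadditive costs

**Model 1.** The observations $X_1,\dots,X_n$ take values in a measurable space, and $0=\tau_0<\tau_1<\dots<\tau_{K+1}=n$. The blocks $(X_i)_{\tau_j<i\le\tau_{j+1}}$ are mutually independent, and each is a stretch of a two-sided strictly stationary process. Put $\Delta_j=\min\{\tau_j-\tau_{j-1},\tau_{j+1}-\tau_j\}$.

A *cost* assigns to each set $S$ of indices a real number $L(S)$, with $L(\emptyset)=0$. It is a measurable function of the list $(X_i)_{i\in S}$ and does not otherwise depend on the indices. Except in Section 5.2, we assume superadditivity:

$$g(A,B):=L(A\cup B)-L(A)-L(B)\ge0\qquad\text{for disjoint }A,B. \tag{2}$$

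For adjacent intervals, this is the pruning condition of PELT [8]. It holds for every finite cost of the form

$$L(S)=\inf_{\theta\in\Theta}\sum_{i\in S}\ell(\theta,X_i), \tag{3}$$

whatever the set $\Theta$ and the loss $\ell$. Constraints, fixed penalties per observation and misspecified models are all allowed. A *fit* is an evaluation of $L$ on an interval. Other sets occur only in the analysis.

An interval is *homogeneous* if it lies within one segment. The noise level is the largest spurious gain,

$$M_*=\max\{g((l,t],(t,r]) : l\le t\le r,\ (l,r]\text{ homogeneous}\}.$$

Thresholds and penalties in segmentation are commonly chosen to dominate this quantity. For univariate Gaussian means with unit variance, it is a maximum of at most $n^3$ variables with law $\chi^2_1$, and so is $O(\log n)$ with high probability. Throughout, $M\ge0$ is a deterministic number, to be thought of as a high quantile of $M_*$.

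Finally, for $0<t<n$ let

$$\Lambda(t)=L(0,t]+L(t,n],\qquad G(t)=L(0,n]-\Lambda(t).$$

The full grid search maximizes the *gain function* $G$.

## 3 Buffered search for a single change point

In this section $K=1$ and $\tau=\tau_1$.

### 3.1 Basic buffered search

The *cells of scale $h$* are the nonempty sets $(ih,(i+1)h]\cap(0,n]$ with $i=0,1,\dots$. The buffered cost of a cell is

$$\Gamma(a,b]=L(0,a]+L(a,b]+L(b,n].$$

**Algorithm 1 (Buffered search).** The input is an integer $k\ge1$.

1. Let $h\ge 1$ be the smallest power of two with $2(k+1)h>n$. Set $z=0$.
2. The *candidates* are the cells of scale $h$ that contain a point within distance $2(k+2)h$ of $0$, $z$ or $n$. The *winner* is the leftmost candidate minimizing $\Gamma$. Set $z$ to its left endpoint.
3. If $h>1$, halve $h$ and repeat step 2.
4. Let $T$ be the set of endpoints of all candidates at all scales. Return the smallest maximizer $\hat t$ of $G$ on $T\setminus\{0,n\}$.

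The search can be misled if the observations next to $\tau$ disagree strongly while the many observations further out do not. Stationarity makes this unlikely, simultaneously at all scales.

To state this precisely, fix a change point $\tau_j$. Call the *ring* $(u,v]$, $0\le u<v$, *active* if there are intervals

$$A\subseteq(\tau_j-v,\tau_j-u],\qquad B\subseteq(\tau_j+u,\tau_j+v]\qquad\text{with }g(A,B)>6M.$$

Let $\mathcal R_j$ be the following event: for every integer $h\ge1$ with $(k+1)h\le\Delta_j$, if the ring $(0,h]$ is active, then so is the ring $(h,(k+1)h]$.

**Lemma 3.1 (Recurrence).** *Under Model 1, $\mathbb P(\mathcal R_j)\ge1-1/k$ for every $j$.*

**Theorem 3.2 (Buffered search).** *Assume Model 1 with $K=1$ and (2). Algorithm 1 uses $O(k\log(2+n/k))$ fits. On $\{M_*\le M\}\cap\mathcal R_1$,*

$$G(\hat t)\ \ge\ G(\tau)-7M\ \ge\ \max_tG(t)-8M. \tag{4}$$

*In particular, with $k=\lceil1/\eta\rceil$, (4) holds with probability at least $1-\eta-\mathbb P(M_*>M)$.*

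The algorithm needs neither $M$ nor a bound on the distance of $\tau$ from the boundary. It also gives a test: reject homogeneity if $G(\hat t)>M$. This test never rejects unless the full grid test does, and on the event in the theorem it rejects whenever $\max G>9M$.

If $M$ is known, the output of the full grid search can be recovered exactly.

**Corollary 3.3 (Exact maximization).** *Starting from $\hat t$, evaluate $G$ at successive points in each direction, until it falls below $G(\hat t)-M$ or the boundary is reached. On the event in Theorem 3.2, this finds every maximizer of $G$ with at most $2w+4$ further fits, where*

$$w=\#\{t:G(t)\ge\max G-9M\}.$$

Here $w$ is the size of a likelihood-ratio type confidence set. Beyond a logarithmic term, one pays only for the locations that the data can hardly distinguish.

### 3.2 Refined buffered search

For costs of the form (3), the constant $7$ in (4) can be made arbitrarily small, however large $w$ is. Assume that the infimum is attained by a measurable $\hat\theta(S)$ that depends only on the unordered sample. Assume also that a fit returns the individual losses of $\hat\theta(S)$ on $S$. Write $\ell_\theta(S)=\sum_{i\in S}\ell(\theta,X_i)$.

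**Algorithm 2 (Refined buffered search).** The inputs are $\varepsilon,\eta\in(0,1]$. Put $k=\lceil2/\eta\rceil$, $m=\lceil20/\varepsilon\rceil$ and $\rho=\varepsilon^2\eta/(2\cdot10^6)$.

1. Run Algorithm 1 to obtain $\hat t$ and $T$.
2. Between any two consecutive points $u<v$ of $T$, insert $O(\rho^{-1}\log n)$ points, spaced geometrically from both ends, so that consecutive grid points $a<b$ satisfy
$$b-a\le\max\{1,\ \rho\min(a-u,v-b)\}.$$
3. Let $\theta=\hat\theta(0,\hat t]$ and $D(s)=\ell_\theta(0,s]-L(0,s]\ge0$. For all consecutive grid points $a<b\le\hat t$ and all levels $\gamma\in\{iD(a)/m:0\le i\le m\}$, proceed as follows. If $D(b)\ge\gamma$, record $b$. Otherwise find by bisection an $s\in[a,b)$ with $D(s)\ge\gamma>D(s+1)$, and record it.
4. Carry out the mirror image of step 3 to the right of $\hat t$.
5. Return the point $\tilde t\in\{1,\dots,n-1\}$ with the largest gain among the grid points and recorded points.

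**Theorem 3.4 (Arbitrarily small loss).** *Assume $K=1$, independent observations that are identically distributed within segments, and a cost (3) as above. Algorithm 2 uses $O(\varepsilon^{-3}\eta^{-2}\log^3n)$ fits. For every $M>0$,*

$$\mathbb P\{G(\tilde t)\ge G(\tau)-\varepsilon M\}\ \ge\ 1-\eta-13\,\mathbb P(M_*>M).$$

Error bounds for the full grid search are usually proved by showing that $G(t)<G(\tau)-\gamma$ outside a neighbourhood of $\tau$, for some $\gamma>0$. Taking $\varepsilon=\min\{1,\gamma/M\}$ transfers any such bound to $\tilde t$, with the same neighbourhood and the same signal strength condition. If $M/\gamma$ is polylogarithmic in $n$, so is the number of fits.

### 3.3 Lower bounds

In the lower bounds, algorithms may be randomized and may know the loss. They see the data only through fits. A fit returns the cost, a minimizer, and its individual losses on the fitted interval.

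**Theorem 3.5.** *The following statements hold already for independent observations and costs of the form (3).*

1. *Let $1/n\le\eta\le1/80$. Suppose an algorithm returns a maximizer of $G$ with probability at least $1-\eta$ in every instance with $M_*=0$. Then it needs at least $\log(2+\eta n)/(160\eta)-1$ fits in the worst case.*
2. *Let $C\ge1$. Suppose an algorithm observes only values of $G$ and, in every instance with $M_*\le M$, achieves $G(\hat t)\ge G(\tau)-CM$ with probability at least $1/2$. Then it needs at least $n/(4C+2)-2$ evaluations in the worst case.*

By part 1, Theorem 3.2 has the optimal order in both $n$ and $\eta$. Part 2 applies to the naive, advanced and combined optimistic searches of [9] on $(0,n]$. It shows that a model-free guarantee requires information beyond the values of $G$.

## 4 Methodology and theory for multiple change points

As in [9], suppose that a lower bound $\Delta\ge 1$ on all segment lengths is known. The number $K$ is unknown, and $M$ now serves as a threshold.

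We first use buffers to refine a coarse grid near the changes. We then cover the data by intervals that pass a homogeneity test, in the spirit of [4, 13].

**Algorithm 3 (Buffered segmentation).** The inputs are $M$, $\Delta$ and $k$. Let $h_0$ be the largest power of two not exceeding $\max\{1,\Delta/(k+2)\}$.

1. Start with the cells of scale $h_0$. A cell $c=(a,b]$ of scale $h\ge2$ has flanks $A=(a-(k+1)h,a]$ and $B=(b,b+(k+1)h]$, both intersected with $(0,n]$. If
$$L(A\cup c\cup B)-L(A)-L(c)-L(B)>2M,$$
replace $c$ by its cells of scale $h/2$ and treat these in the same way. Call the final cells *leaves*.
2. Fit a family $\mathcal F$ of intervals, each a union of leaves, such that every union of consecutive leaves is a disjoint union of at most four members (Lemma A.4).
3. Call an interval $I$ *accepted* if $L(I)\le\sum_{i=0}^mL(I_i)+mM$ for every partition $I_0,\dots,I_m$ of $I$ into members of $\mathcal F$ and intersections of $I$ with leaves. Checking this is a shortest path problem and takes at most three new fits.
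4. Set $l=0$. While $(l,n]$ is not accepted, find by bisection a $t>l$ such that $(l,t]$ is accepted and $(l,t+1]$ is not. Output $t$ and set $l=t$.

Singletons are always accepted, so the bisection is well defined. Denote the outputs by $\hat\tau_1<\dots<\hat\tau_{\hat K}$. The cost of a segmentation is the sum of the costs of its segments.

**Theorem 4.1 (Buffered segmentation).** *Assume Model 1, (2), and that all segments have length at least $\Delta$. On $\{M_*\le M\}$, the following hold.*

1. *We have $\hat K\le K$. The number of fits is $O(N\log^*N)$, where $N=k(n/\Delta+K\log n)$.*
2. *On $\mathcal R_j$, if an integer $1\le r\le\Delta_j/2$ satisfies*
$$g((\tau_j-r,\tau_j],(\tau_j,\tau_j+r])>28M,$$
*then $\min_i|\hat\tau_i-\tau_j|<r$.*
3. *On $\bigcap_j\mathcal R_j$, the cost of the output exceeds the minimum over all segmentations with at most $K$ change points by at most $19KM$.*

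Parts 1 and 3 involve no signal strength condition. With constant $k$, each detectable change is missed with probability at most $1/k+\mathbb P(M_*>M)$. With $k\ge K/\eta$, all events $\mathcal R_j$ hold together with probability at least $1-\eta$. If every change also meets the condition in part 2, then $\hat K=K$, because the $K$ neighbourhoods are disjoint.

In this generality, the factor $K/\eta$ cannot be avoided.

**Theorem 4.2.** *Let $K\ge2$ be even, $\eta\le1/400$, $\Delta\ge K/\eta$ and $n\ge4K\Delta$. Suppose that an algorithm returns an optimal segmentation with at most $K$ change points, with probability at least $1-\eta$, in every instance with independent observations, a cost (3), segment lengths at least $\Delta$ and $M_*=0$. Then it needs at least $Kn/(3200\eta\Delta)$ fits in the worst case.*

For $k=\lceil K/\eta\rceil$, the two bounds differ by a factor $O(\log n\log^*n)$. The factor is $O(\log^*n)$ when $n/\Delta\ge K\log n$.

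**Remark (Regular models).** Suppose that, for intervals $A$ and $B$ in the two segments adjacent to $\tau_j$,

$$c\delta_j^2\min(|A|,|B|)-M\le g(A,B)\le C\delta_j^2\min(|A|,|B|)+M.$$

Then $\mathcal R_j$ holds as soon as $k\ge2C/c$. Indeed, an active ring $(0,h]$ forces $C\delta_j^2h>5M$, and the two full blocks of the next ring then have gain above $9M$. In such models, a constant $k$ serves all change points at once.

## 5 Likelihood models and high-dimensional scenarios

### 5.1 General likelihoods

Let $\{p_\theta\}$ be positive densities and $\ell=-\log p_\theta$. Suppose the observations are independent, with density $p_{\theta_j}$ on $(\tau_j,\tau_{j+1}]$. Write $H(\theta,\theta')=\|\sqrt{p_\theta}-\sqrt{p_{\theta'}}\|_2$ and $\delta_j=H(\theta_{j-1},\theta_j)$. Suppose that each $p_\theta$ lies pointwise below one of $\mathcal N$ functions of integral at most $1+1/n$. For $\alpha\in(0,1)$, put

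$$\beta=2+2\log(\mathcal Nn^2/\alpha).$$

**Corollary 5.1.** *Run Algorithm 3 with $M=2\beta$. With probability at least $1-\alpha$, part 1 of Theorem 4.1 holds. For each $j$ with $\Delta_j\delta_j^2\ge466\beta$,*

$$\mathbb P\Big\{\min_i|\hat\tau_i-\tau_j|\le232\beta/\delta_j^2\Big\}\ge1-\alpha-1/k.$$

The model enters only through its bracketing entropy $\log\mathcal N$, so it may be nonsmooth or nonparametric.

### 5.2 The graphical lasso

The motivating example of [9] uses a penalty that is rescaled with the segment length, following [11]. The resulting cost need not be superadditive, but Algorithm 1 still applies.

Let $K=1$, and let the observations be independent centred Gaussian vectors in $\mathbb R^p$ with precision matrices $\Omega_0$ and $\Omega_1$. Assume that both have at most $d$ nonzero entries and belong to $\Theta=\{\Omega:\kappa^{-1}I_p\preceq\Omega\preceq\kappa I_p\}$. Put $\delta=\|\Omega_0-\Omega_1\|_F$ and $\ell(\Omega,x)=x^\top\Omega x-\log\det\Omega$. With the entrywise $\ell_1$-norm, define

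$$\hat\Omega_I=\arg\min_{\Omega\in\Theta}\Big\{\ell_\Omega(I)+\lambda\sqrt{|I|}\,\|\Omega\|_1\Big\},\qquad L(I)=\ell_{\hat\Omega_I}(I).$$

Apart from the convex spectral constraint, this is the cost used in [9].

**Theorem 5.2.** *There are constants $k_0,C_0,C_1$, depending only on $\kappa$, with the following property. If $\lambda=C_0\log(np)$ and $\Delta_1\delta^2>C_1d\log^2(np)$, then Algorithm 1 with $k=k_0$ uses $O(k_0\log n)$ graphical lasso fits and satisfies*

$$\mathbb P\big\{|\hat t-\tau|\le C_1d\log^2(np)/\delta^2\big\}\ge1-1/n.$$

## 6 Discussion

Superadditivity and stationarity are enough for a logarithmic change point search. Superadditivity lets a buffer expose any disagreement across the change. Stationarity ensures that a disagreement close to the change is usually repeated further out.

There are several limitations. The tolerance in Theorem 3.2 is the uniform noise level, and an analysis of a specific model can be sharper. For example, [9] obtains $\log\log n$ for Gaussian means where (4) gives $\log n$. Theorem 3.4 removes this loss at the price of more fits, and we do not know the best exponents there. We do not claim that the rates in Section 5 are minimax optimal. Dependence within segments is unrestricted in Theorems 3.2 and 4.1, but different segments must be independent. Finally, the constants have not been optimized, and we have not studied empirical performance.

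## A Proofs of the guarantees

### A.1 Technical tools

**Lemma A.1.** *Assume (2) and $M_*\le M$.*

(a) *If a homogeneous interval $I$ is cut into intervals $I_0,\dots,I_m$, then $L(I)\le\sum_iL(I_i)+mM$.*

(b) *If $A'$ is an initial or final part of a homogeneous interval $A$, and $B$ is disjoint from $A$, then $g(A',B)\le g(A,B)+M$.*

(c) *If $A,c,B$ are consecutive intervals, $A$ and $B$ are homogeneous, and $A'\subseteq A$, $B'\subseteq B$ are intervals, then*
$$L(A\cup c\cup B)-L(A)-L(c)-L(B)\ge g(A',B')-4M.$$

(d) *If $K=1$ and $t'$ lies weakly between $t$ and $\tau$, then $G(t)\le G(t')+M$.*

*Proof.* Part (a) follows by induction. For (b), use $L(A\cup B)\ge L(A'\cup B)+L(A\setminus A')$ and (a).

For (c), split $A\cup c\cup B$ into $A'\cup B'$, the cell $c$, and the four remaining intervals, and apply (2). Then write $L(A'\cup B')=L(A')+L(B')+g(A',B')$, and reassemble each of $A$ and $B$ from three parts by (a).

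For (d), by symmetry let $t\le t'\le\tau$. Then $\Lambda(t')\le L(0,t]+L(t,t']+M+L(t',n]\le\Lambda(t)+M$. ∎

*Proof of Lemma 3.1.* We use a covering argument of the kind behind Poincaré recurrence and the maximal ergodic theorem.

Extend the two segments adjacent to $\tau_j$ to independent stationary processes $X^-$ and $X^+$. The process $Z_i=(X^-_{\tau_j+1-i},X^+_{\tau_j+i})$ is stationary. Define activity for all rings using this extension. Whether $(u,v]$ is active is then a function of $(Z_{u+1},\dots,Z_v)$ alone, and a ring that contains an active ring is active.

Fix an integer $\bar h$. Call $u\ge0$ *bad* if, for some $h\le\bar h$, the ring $(u,u+h]$ is active and the ring $(u+h,u+(k+1)h]$ is not. Every $u$ is bad with the same probability $\pi_{\bar h}$.

Among $0\le u<U$, let $u_1$ be the first bad point, with scale $h_1$. Let $u_2$ be the first bad point that is at least $u_1+h_1$, with scale $h_2$, and so on. The number of bad points below $U$ is at most $\sum_ih_i$.

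Put $F_i=(u_i+h_i,u_i+(k+1)h_i]$, which is inactive. For $i'>i$, the active ring $(u_{i'},u_{i'}+h_{i'}]$ starts no earlier than $F_i$ and cannot be contained in it. It therefore ends after $F_i$, so $F_{i'}$ lies to the right of $F_i$. The $F_i$ are thus disjoint, and

$$k\sum_ih_i\le U+(k+1)\bar h.$$

Take expectations, divide by $U$ and let $U\to\infty$. This gives $\pi_{\bar h}\le1/k$. With $\bar h=n$, the failure of $\mathcal R_j$ implies that $0$ is bad. ∎

The next lemma holds for any function $L$. The *true cell* at a given scale is the cell $(a,b]$ with $a<\tau\le b$.

**Lemma A.2.** *In Algorithm 1, either $\tau\in T$, or there is a scale $h$ with $(k+1)h\le\Delta_1$ at which the true cell is a candidate and the winner $(s,s']$ satisfies*
$$s\ge\tau+(k+1)h\quad\text{or}\quad s'\le\tau-(k+1)h.$$

*Proof.* Suppose there is no such scale. We show by induction that the true cell is always a candidate.

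If $\Delta_1<2(k+1)h$, this holds because $\tau$ is close to $0$ or $n$. This case includes the first scale. Otherwise the preceding scale $2h$ satisfies $(k+1)2h\le\Delta_1$, and its true cell was a candidate. Its winner therefore had $s<\tau+2(k+1)h$ and $s+2h\ge s'>\tau-2(k+1)h$. Hence $|z-\tau|<2(k+2)h$, which completes the induction.

At scale one, the true cell is $(\tau-1,\tau]$, so $\tau\in T$. ∎

**Lemma A.3.** *Let $S_1,\dots,S_q$ be the partial sums of fixed numbers $z_1,\dots,z_q$ taken in uniformly random order. If $\mathbb P(\max_j|S_j|\le V)>11/12$, then for $\rho\le1/2$ and $x>0$,*
$$\mathbb P\Big(\max_{j\le\rho q}|S_j|>\rho V+x\Big)\le72\rho V^2/x^2.$$

*Proof.* Put $\sigma^2=\sum_iz_i^2$, and assume $\sigma>0$. Let $J$ be an independent Binomial$(q,1/2)$ variable. Then $R=2S_J-S_q$ has the law of $\sum_i\xi_iz_i$ with independent uniform signs $\xi_i$.

By assumption, $\mathbb P(|R|\le3V)>11/12$. Since $\mathbb ER^4\le3\sigma^4$, the Paley–Zygmund inequality gives $\mathbb P(R^2>\sigma^2/2)\ge1/12$. The two events intersect, so $\sigma^2\le18V^2$. Also $|S_q|\le V$, since $S_q$ is deterministic.

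The sequence $(S_j-jS_q/q)/(q-j)$, $j<q$, is a martingale (cf. [14]), and $\operatorname{Var}S_j\le j\sigma^2/q$. With $r=\lfloor\rho q\rfloor$, Doob's inequality yields

$$\mathbb P\Big(\max_{j\le r}|S_j-jS_q/q|>x\Big)\le\frac{q^2\operatorname{Var}S_r}{(q-r)^2x^2}\le\frac{4\rho\sigma^2}{x^2}.$$

The claim follows because $|jS_q/q|\le\rho V$ for $j\le r$. ∎

The last tool is a known construction for range queries [1, 17].

**Lemma A.4.** *For $q$ points on a line, there is a family of $O(q\log^*q)$ intervals with endpoints among them, such that the interval between any two of the points is a disjoint union of at most four members.*

*Proof.* For bounded $q$, take all intervals. Otherwise call every $\lceil\log_2q\rceil$-th point a hub, and join every point to the nearest hub on each side. Join all hubs to the median hub, and repeat this within each half of the hubs. This uses $O(q)$ intervals and connects any two hubs in two steps. It therefore connects, in four steps, any two points with a hub weakly between them. Now apply the whole construction within each stretch that contains no hub. The recursion has depth $O(\log^*q)$. ∎

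### A.2 Single change point

*Proof of Theorem 3.2.* There are $O(\log(2+n/k))$ scales, each with $O(k)$ candidates. This gives the number of fits. The second inequality in (4) is Lemma A.1(d), and the first is trivial if $\tau\in T$.

Otherwise take the scale $h$ from Lemma A.2, with true cell $(a,b]$ and winner $(s,s']$. We treat the case $s\ge\tau+(k+1)h$. The other case is its mirror image, with $s'$ in place of $s$. Put $Y=g((a,\tau],(\tau,b])$.

Suppose that $Y>6M$. Then the ring $(0,h]$ is active. By $\mathcal R_1$, there are intervals $A'\subseteq(0,a]$ and $B'\subseteq(b,s]$ with $g(A',B')>6M$. Parts (c) and (a) of Lemma A.1 give

$$L(0,s]>L(0,a]+L(a,b]+L(b,s]+2M,$$

$$L(b,n]\le L(b,s]+L(s,s']+L(s',n]+2M.$$

Together these imply $\Gamma(s,s']>\Gamma(a,b]$, which contradicts the choice of the winner.

Hence $Y\le6M$. By (2),

$$\Gamma(a,b]=L(0,a]+L(a,\tau]+L(\tau,b]+L(b,n]+Y\le\Lambda(\tau)+6M.$$

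Since $(s,n]$ is homogeneous,

$$\Lambda(s)\le\Gamma(s,s']+M\le\Gamma(a,b]+M\le\Lambda(\tau)+7M.$$

Finally, $s\in T\setminus\{0,n\}$, so $\Lambda(\hat t)\le\Lambda(s)$. ∎

*Proof of Corollary 3.3.* Suppose the scan to the right stops at $s$ with $G(s)<G(\hat t)-M$. Then $s>\tau$ by Lemma A.1(d). The same lemma gives $G(t)\le G(s)+M<G(\hat t)$ for all $t>s$, so no maximizer lies beyond $s$. The left side is analogous. Every visited point, apart from the two stopping points, has gain at least $\max G-9M$. Each costs two fits. ∎

*Proof of Theorem 3.4.* The grid has $O(k\rho^{-1}\log^2n)$ points. Each consecutive pair needs $O(m\log n)$ fits, which gives the stated count. If $\tau$ is a grid point, there is nothing to prove. We treat the event $\hat t>\tau$. The disjoint event $\hat t<\tau$ is handled by step 4 in the same way.

Let $u<v$ be the consecutive points of $T$ that enclose $\tau$, and let $a<b$ be the consecutive grid points that enclose it. Since $b-a\ge2$, we have $u<a<\tau<b<v\le\hat t$ and

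$$\tau-a\le\rho(\tau-u),\qquad b-\tau\le\rho(v-\tau). \tag{A1}$$

Let $\theta=\hat\theta(0,\hat t]$, $\theta^-=\hat\theta(0,\tau]$ and $\theta^+=\hat\theta(\tau,n]$. Define

$$y_i=\begin{cases}\ell(\theta,X_i)-\ell(\theta^-,X_i),&i\le\tau,\\ \ell(\theta,X_i)-\ell(\theta^+,X_i),&\tau<i\le\hat t.\end{cases}$$

Write $y(J)=\sum_{i\in J}y_i$. Let $\omega$ be the largest of the numbers $|y(s,\tau]|$ for $a\le s\le\tau$ and $|y(\tau,s]|$ for $\tau\le s\le b$.

*Step 1: a deterministic bound.* For $a\le s\le\tau$, the inequality $L(0,s]\le\ell_{\theta^-}(0,s]$ gives

$$D(s)\ge y(0,s]=D(\tau)-y(s,\tau]\ge D(\tau)-\omega.$$

Let $\gamma$ be the largest level for the pair $a,b$ that does not exceed $\min_{a\le s\le\tau}D(s)$. Then $\gamma\ge D(\tau)-\omega-D(a)/m$.

The point $s$ recorded for this level has $D(s)\ge\gamma$. It also satisfies $\tau\le s\le b$, because either $s=b$ or $D(s+1)<\gamma$. Therefore

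$$\Lambda(s)\le\ell_\theta(0,s]-\gamma+\ell_{\theta^+}(s,n]=\Lambda(\tau)+D(\tau)-\gamma+y(\tau,s],$$

and so

$$G(\tilde t)\ge G(\tau)-2\omega-D(a)/m. \tag{A2}$$

*Step 2: the partial sums are bounded.* Let $F=\{\hat t>\tau,\ g((0,\tau],(\tau,\hat t])\le8M\}$. The identity

$$G(\tau)-G(\hat t)=g((0,\tau],(\tau,\hat t])-g((\tau,\hat t],(\hat t,n])$$

and Theorem 3.2 show that $F$ holds on $\{\hat t>\tau\}\cap\{M_*\le M\}\cap\mathcal R_1$.

Work on $F\cap\{M_*\le M\}$, and let $J\subseteq(0,\hat t]$ be a homogeneous interval. Cut $(0,\hat t]$ at $\tau$ and at the ends of $J$. Over the resulting parts $J'$, the nonnegative numbers $\ell_\theta(J')-L(J')$ sum to at most $8M+2M$. Hence

$$0\le\ell_\theta(J)-L(J)\le10M.$$

In the same way, $0\le\ell_{\theta^\pm}(J)-L(J)\le2M$ for the parameter $\theta^\pm$ of the segment containing $J$. Consequently

$$|y(J)|\le10M,\qquad D(a)\le10M. \tag{A3}$$

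*Step 3: conditional exchangeability.* Let $\mathcal H$ be generated by $T$, $\hat t$, and the unordered samples in the gaps of $T\cup\{\tau\}$. Every interval fitted by Algorithm 1 is a union of these gaps. Permuting observations within gaps therefore leaves all answers, and hence the whole run, unchanged. For each fixed value of $T$, such permutations also preserve the law of the data. So, given $\mathcal H$, the observations in each gap are in uniformly random order.

The event $F$, the points $u,a,b,v$ and the parameters $\theta,\theta^\pm$ are $\mathcal H$-measurable. Thus $(y_\tau,\dots,y_{u+1})$ and $(y_{\tau+1},\dots,y_v)$ are, conditionally, fixed numbers in random order.

Let $F'=\{\mathbb P(M_*>M\mid\mathcal H)<1/12\}$. By Markov's inequality, $F'$ fails with probability at most $12\,\mathbb P(M_*>M)$. On $F\cap F'$, (A3) allows us to apply Lemma A.3 to both sequences, with $V=10M$ and $x=\varepsilon M/8$. Using (A1) and $\rho V\le\varepsilon M/8$, we obtain

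$$\mathbb P(\omega>\varepsilon M/4\mid\mathcal H)\le2\cdot72\cdot6400\,\rho/\varepsilon^2\le\eta/2.$$

If $\omega\le\varepsilon M/4$ and $D(a)\le10M$, then (A2) gives the claim. The excluded events are $\{M_*>M\}$, the failure of $\mathcal R_1$, the failure of $F'$, and a large $\omega$. Their total probability is at most $\eta+13\,\mathbb P(M_*>M)$. ∎

### A.3 Multiple change points

*Proof of Theorem 4.1.*

*Part 1.* By Lemma A.1(a), a cell is split only if $A\cup c\cup B$ has a change point in its interior. At most $(2k+3)K$ cells are therefore split at each scale. Since $h_0\ge\Delta/(2k+4)$, the number of cells considered is $O(N)$. By Lemma A.4, steps 1 and 2 use $O(N\log^*N)$ fits.

Homogeneous intervals are accepted. Whenever step 4 outputs $t$, the interval $(l,t+1]$ is thus not homogeneous, and $(l,t]$ contains a change point. Hence $\hat K\le K$, and step 4 uses $O(1+K\log n)$ fits.

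*The leaf at a change point.* Assume $\mathcal R_j$, and suppose that $\tau_j$ is interior to a leaf $(a,b]$ of scale $h$. Then $2\le h\le\Delta/(k+2)$, so both flanks are homogeneous. If $g((a,\tau_j],(\tau_j,b])>6M$, then $\mathcal R_j$ provides intervals $A'$ and $B'$ in the two flanks with $g(A',B')>6M$. By Lemma A.1(c), the cell would have been split. So this gain is at most $6M$.

Now let $I$ be an output segment with $\tau_j$ in its interior. Call the nonempty intersections of $I$ with leaves *pieces*. At most two pieces are not whole leaves. Let $c_j$ be the piece with $\tau_j$ in its interior, or the empty interval at $\tau_j$ if there is none. Use superscripts $-$ and $+$ for the parts of an interval before and after $\tau_j$. Two applications of Lemma A.1(b) give

$$L(c_j)\le L(c_j^-)+L(c_j^+)+8M. \tag{A4}$$

*Part 2.* Suppose that no estimate is at distance less than $r$ from $\tau_j$. Then $(\tau_j-r,\tau_j+r]$ lies in an output segment $I$, which is accepted. Let $J$ be the union of the pieces that meet $(\tau_j-r,\tau_j+r]$. Since $r+h_0-1\le\Delta_j$, both $J^-$ and $J^+$ are homogeneous.

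Cut $I$ into the consecutive intervals $I_1$, $J^-\setminus c_j$, $c_j$, $J^+\setminus c_j$ and $I_2$. This partition has a refinement of the form allowed in step 3 with at most $4\cdot4+1+2=19$ parts. Acceptance and (2) give

$$L(I_1)+L(J)+L(I_2)\le L(I)\le L(I_1)+L(J^-\setminus c_j)+L(c_j)+L(J^+\setminus c_j)+L(I_2)+18M.$$

By (A4) and (2), $g(J^-,J^+)\le26M$. Two applications of Lemma A.1(b) now give $g((\tau_j-r,\tau_j],(\tau_j,\tau_j+r])\le28M$, a contradiction.

*Part 3.* Let an output segment $I$ have $m\ge1$ interior change points. The corresponding intervals $c_j$ are disjoint, since $h_0\le\Delta$. They leave $m+1$ homogeneous intervals. This partition has an allowed refinement with at most $m+4(m+1)+2$ parts. By acceptance, (A4) and (2),

$$L(I)-\sum_jL(I\cap(\tau_j,\tau_{j+1}])\le(5m+5)M+8mM\le18mM.$$

For $m=0$, the left side is zero. Summing over $I$ and using (2), the output costs at most $18KM$ more than the true segmentation.

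Any segmentation with at most $K$ change points costs at least as much as its common refinement with the true one. By Lemma A.1(a), this is at least the true cost minus $KM$. ∎

### A.4 Localization rates

*Proof of Corollary 5.1.* We use the standard bracketing bound for likelihood ratios (cf. [16]). Let $p_\theta\le f$, where $f$ is one of the $\mathcal N$ functions. Then $\|\sqrt f-\sqrt{p_\theta}\|_2^2\le1/n$, and so

$$\int\sqrt{fp_{\theta_j}}\le1+\frac1{2n}-\frac12\big\|\sqrt f-\sqrt{p_{\theta_j}}\big\|_2^2\le1+\frac1n-\frac{H^2(\theta,\theta_j)}4.$$

Apply Markov's inequality to $\prod_{i\in I}(f/p_{\theta_j})^{1/2}(X_i)$, with a union bound over $f$ and homogeneous $I$. With probability at least $1-\alpha$, for all $j$, all intervals $I\subseteq(\tau_j,\tau_{j+1}]$ and all $\theta$,

$$\ell_\theta(I)-\ell_{\theta_j}(I)\ge|I|\,H^2(\theta,\theta_j)/2-\beta.$$

On this event, $-\beta\le L(I)-\ell_{\theta_j}(I)\le0$, so $M_*\le2\beta$. Moreover, $H^2(\theta,\theta_{j-1})+H^2(\theta,\theta_j)\ge\delta_j^2/2$ gives

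$$g((\tau_j-r,\tau_j],(\tau_j,\tau_j+r])\ge r\delta_j^2/4-2\beta\qquad(r\le\Delta_j).$$

The right side exceeds $28M$ for $r=\lfloor232\beta/\delta_j^2\rfloor+1$. Since $\delta_j^2\le2\le\beta$, this $r$ is at most $233\beta/\delta_j^2\le\Delta_j/2$. Now apply Theorem 4.1 and Lemma 3.1. ∎

*Proof of Theorem 5.2.* Let $R_j(\Omega)$ be the expected excess loss of $\Omega$ under $\Omega_j$. The Hessian of $-\log\det$ on $\Theta$ gives

$$\frac{\|\Omega-\Omega_j\|_F^2}{2\kappa^2}\le R_j(\Omega)\le\frac{\kappa^2}2\|\Omega-\Omega_j\|_F^2.$$

Let $\nu$ be a sufficiently large absolute multiple of $\kappa\log(np)$. By Bernstein's inequality and a union bound, the following holds with probability at least $1-1/n$: for every homogeneous interval $J$, all entries of $\sum_{i\in J}(X_iX_i^\top-\mathbb EX_iX_i^\top)$ are at most $\nu\sqrt{|J|}$ in absolute value. We work on this event and take $\lambda=1040\kappa^4\nu$.

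*Step 1: the cost of an interval.* Let $\varphi(I)$ be the loss on $I$ when each observation is given its true precision matrix, and put $E(I)=L(I)-\varphi(I)$. Suppose $I$ has $a$ observations from one segment and $b\le a$ from the other. By symmetry, let the majority have precision $\Omega_0$.

Put $q=a+b$ and $U=\hat\Omega_I-\Omega_0$. Let $W_0$ and $W_1$ be the centred sums above for the two parts of $I$. Then $E(I)=Q+Z$, where

$$Q=aR_0(\hat\Omega_I)+bR_1(\hat\Omega_I)\ge\frac{q\|U\|_F^2+b\delta^2}{8\kappa^2},\qquad Z=\langle W_0+W_1,U\rangle+\langle W_1,\Omega_0-\Omega_1\rangle.$$

We have $|\langle W_0+W_1,U\rangle|\le2\nu\sqrt q\|U\|_1$ and $\|\Omega_0\|_1-\|\hat\Omega_I\|_1\le2\sqrt d\|U\|_F-\|U\|_1$. Comparing $\hat\Omega_I$ with $\Omega_0$, as in the usual lasso argument [2], gives

$$Q+\frac\lambda2\sqrt q\|U\|_1\le\frac{\kappa^2b\delta^2}2+2\lambda\sqrt{qd}\,\|U\|_F\le\frac{\kappa^2b\delta^2}2+\frac Q2+16\kappa^2d\lambda^2.$$

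With $V=b\delta^2+d\lambda^2$, it follows that $Q+\lambda\sqrt q\|U\|_1\le32\kappa^2V$. Hence

$$|Z|\le2\nu\sqrt q\|U\|_1+\nu\sqrt{2db}\,\delta\le65\kappa^2(\nu/\lambda)V=V/(16\kappa^2).$$

Set $c=1/(16\kappa^2)$, $C=33\kappa^2$ and $M=Cd\lambda^2$. We have shown that

$$cb\delta^2-M\le E(I)\le Cb\delta^2+M. \tag{A5}$$

*Step 2: the search.* Take $k=k_0=\lceil2C/c\rceil$ and write $\Phi=\varphi(0,n]$. If $\tau\in T$, then $\Lambda(\hat t)-\Phi\le2M$.

Otherwise take the scale from Lemma A.2, say with $s\ge\tau+(k+1)h$. Put $b=\min(\tau,s-\tau)\ge(k+1)h$. Comparing the winner with the true cell, (A5) gives

$$cb\delta^2-3M\le\Gamma(s,s']-\Phi\le Ch\delta^2+3M\le cb\delta^2/2+3M.$$

Thus $cb\delta^2\le12M$, and $\Lambda(s)-\Phi\le(12C/c+2)M$. In both cases,

$$c\delta^2\min\{|\hat t-\tau|,\Delta_1\}-2M\le\Lambda(\hat t)-\Phi\le(12C/c+2)M.$$

For a suitable $C_1$, the assumption on $\Delta_1$ forces the minimum to equal $|\hat t-\tau|$, and the bound follows. ∎

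## B Proofs of the lower bounds

Two of the proofs share a loss. Each observation is *light*, *heavy* or *foreign*, and $\Theta=\{0,1\}$. The parameter $0$ always has loss $0$. The parameter $1$ has losses $0$, $-1$ and $n$ on the three types. Ties are resolved in favour of $0$.

If an interval contains a heavy observation and no foreign one, its cost is minus the number of heavy observations. Every other fit is *trivial*: it returns the parameter $0$ and zero losses. If each segment is either entirely foreign or free of foreign observations, then $M_*=0$.

*Proof of Theorem 3.5, part 1.* Up to time $\tau$, let each observation be heavy with probability $1/\tau$, and light otherwise. Let all later observations be foreign. Put $\zeta=20\eta\le1/4$ and $J_\tau=(\tau-\lceil\zeta\tau\rceil,\tau]$.

With probability at least $\zeta(1-1/\tau)^{\tau-1}\ge\zeta/e$, there is exactly one heavy observation and it lies in $J_\tau$. On this event, all maximizers of $G$ lie in $J_\tau$. Moreover, every fit with right endpoint outside $J_\tau$ is trivial.

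Start from $\tau=n-1$ and repeatedly replace $\tau$ by $\tau-\lceil\zeta\tau\rceil$. While $\tau\ge1/\zeta$, each step multiplies $\tau$ by at least $1-2\zeta\ge e^{-4\zeta}$. This produces $m$ disjoint sets $J_\tau$, where

$$m\ge\frac{\log(\zeta(n-1))}{4\zeta}\ge\frac{\log(2+\eta n)}{80\eta}.$$

Run an algorithm with budget $q$ on trivial answers. Its right endpoints and its output meet at most $q+1$ of these sets. If $q+1\le m/2$, some $J_\tau$ is missed with probability at least $1/2$. For this $\tau$, the algorithm fails with probability at least $\zeta/(2e)>\eta$. ∎

*Proof of Theorem 3.5, part 2.* We may assume that the stated bound is positive. Put $m=\lfloor Cn/(2C+1)\rfloor+1$ and consider the example of Section 1.2.

To write it in the form (3), give each observation an independent uniform label in $[0,1]$. A parameter consists of a colour and a finite nonempty set $F$ of labels. Its loss is $-\min\{1,m/|F|\}$ on observations of that colour with label in $F$, and $n$ on all others. Add one parameter with zero loss. Almost surely, the resulting cost is the one described in Section 1.2.

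For $m\le\tau\le n-m$, homogeneous intervals have length at most $n-m$. Hence $M_*\le M:=n-2m$, and $m>CM$ by the choice of $m$. By (1), the only acceptable output is $\tau$, and the values of $G$ elsewhere do not depend on $\tau$.

For a uniformly chosen $\tau$, an algorithm with $q$ evaluations therefore succeeds with probability at most $(q+1)/(n-2m+1)$. Since $n-2m+1\ge n/(2C+1)-1$, the bound follows. ∎

*Proof of Theorem 4.2.* Let $m=K/2$, and take $m$ disjoint zones of length $\lfloor n/m\rfloor\ge8\Delta$. In zone $j$, place a block $(e_j-\Delta,e_j]$ uniformly and independently among the positions at distance at least $\Delta$ from both ends of the zone. There are $R\ge n/(4m)$ such positions. Observations in blocks are heavy with probability $1/\Delta$, and light otherwise. All remaining observations are foreign. In an optimal segmentation, every heavy observation lies in a segment without foreign ones.

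Put $r=\lceil24\eta\Delta/m\rceil\le25\eta\Delta/m$. Call a block *blank* if it has no heavy observation, which has probability at least $1/4$. Call it *faint* if it has exactly one, located among its last $r$ positions. This has probability $\pi\in[r/(3\Delta),r/\Delta]$, so $8\eta\le m\pi\le1/2$. The events $E_j$ that block $j$ is the only faint block are disjoint, and each has probability at least $\pi/2$.

Consider an algorithm with budget $q$. Let $q_j$ count the right endpoints of its fits and its output points that lie in zone $j$. We may assume that it outputs at most $K$ points, so $\sum_jq_j\le q+K$. Let $B_j$ be the event that block $j$ is blank and no block is faint.

Given $E_j$, turn the heavy observation of block $j$ into a light one. The modified data have the conditional law given $B_j$, under which the run is independent of $e_j$. So, with probability at least $1-r\,\mathbb E[q_j\mid B_j]/R$, none of the counted points lies in $(e_j-r,e_j]$. In that case the run on the original data is identical, and its output is not optimal.

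We also have $\mathbb E[q_j\mid B_j]\le4\,\mathbb E[q_j\mid\text{no faint block}]$. Summing over $j$, the probability of failure is at least

$$\frac\pi2\Big(m-\frac{4r(q+K)}R\Big).$$

If $q+K\le mR/(8r)$, this is at least $m\pi/4\ge2\eta$, and the same holds for some fixed choice of block positions. Hence

$$q+K>\frac{mR}{8r}\ge\frac{Kn}{1600\eta\Delta}.$$

Since $n/\Delta\ge8\ge3200\eta$, the term $K$ is at most half of the right side. ∎
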